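\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{What transversal homotopy theory detects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\spaces}{\mathsf{Spaces}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\cu}[1]{\square^{#1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\maketitle

\section{Introduction}

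We show that the fundamental category with duals of a stratified space, regarded simply as a higher category, remembers the stratified homotopy type of the space and a good deal of its topology besides.

This invariant was proposed by Baez and Dolan. Its $n$-morphisms are the maps from an $n$-cube which are transversal to all strata. For a sphere with one marked point they are the framed tangles of the Tangle Hypothesis \cite{BD}. Woolf \cite{W1} constructed the first two truncations, and Smyth and Woolf \cite{SW} introduced Whitney categories in order to construct the rest. Two matters were left open in \cite{SW}. One was to connect the construction with an established theory of higher categories. The other was to say what the new homotopy theory detects.

For the first, we prove in \S\ref{category} that the transversal cubes in a Whitney stratified manifold $M$ form a saturated comical set $\Psi(M)$, and hence an $(\infty,\infty)$-category in the usual sense. For the second, our main result, Theorem \ref{main}, is as follows.
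\begin{quote}
Suppose $\Psi(M)$ and $\Psi(N)$ are equivalent $(\infty,\infty)$-categories. Then $M$ and $N$ have equivalent exit-path $\infty$-categories. Corresponding strata have the same codimension, and their normal bundles are stably isomorphic as topological bundles over every finite complex. The links of corresponding consecutive strata, when of dimension at least $5$, are topologically $h$-cobordant.
\end{quote}
The equivalence need not come from a map of spaces, nor respect the reflections of cubes which provide the duals. Thus the bare higher category determines the constructible derived category, the rational Pontrjagin classes of the normal bundles and, in high dimensions, the homeomorphism type of an isolated singularity. In particular it is strictly finer than the exit-path category, the other `fundamental category' of a stratified space, which is due to MacPherson and was developed in \cite{Tr,W2,HA}.

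The proof rests on an analogue of the correspondence between local systems and representations of the fundamental groupoid. This is Theorem \ref{monodromy}, the Monodromy Theorem:
\begin{quote}
The representations of $\Psi(M)$ in iterated spans of spaces are precisely the constructible sheaves on $M$.
\end{quote}
A sheaf gives a representation by taking sections over cubes. For the converse we use a representation to build a sheaf on a Euclidean neighbourhood of $M$, and then recover its value on an arbitrary cube by sliding small boxes along translations. It follows that an equivalence of categories preserves the homotopy type of every tangle, compatibly with faces. In \S\ref{detects} we apply this to very finely subdivided tangles, and use the theorem of Chapman and Ferry \cite{CF} to replace the resulting homotopy equivalences by homeomorphisms.

In \S\ref{whitehead} we prove a converse for equivalences which do come from maps. This is a Whitehead Theorem: a weakly stratified normal submersion induces an equivalence of fundamental categories if, and only if, it induces one of exit-path categories.

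Several ideas are borrowed. Iterated spans were introduced as a target for field theories by Haugseng \cite{Ha}; see \cite{GHS,Ri} for recent extensions. Field theories defined by taking sections over bordisms are constructed in \cite{CHS}. The cobordism hypothesis with singularities, sketched in \cite[\S4.3]{L}, leads one to expect that a representation is determined by local data along the strata. We use no form of the cobordism or tangle hypotheses, however. Deforming a domain without changing the sections of a sheaf is the basic device of \cite{KSch}, and reading off characteristic classes from transversal preimages goes back to Thom \cite{Th}.

\section{Stratified spaces and sheaves}

\subsection{Transversal maps}

Throughout, $M$ and $N$ are Whitney stratified manifolds in the sense of \cite[\S2]{SW}; in particular the strata are connected. We write $T<T_1$ when $T$ lies in the frontier $\overline{T_1}-T_1$. We embed $M$ in $\R^\ell$ with a tubular neighbourhood $U\subset(0,\infty)^\ell$, and let $r:U\to M$ be the projection, which is a submersion. Let $I=[0,1]$.

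A smooth map from a manifold with corners to $M$ is \defn{transversal} if its restriction to each open face is transversal to each stratum. A \defn{transversal homotopy} is a smooth homotopy through such maps. We use three standard facts \cite{Ma,GM}.
\begin{enumerate}
\item[(T1)] The union of the conormal bundles of the strata is closed. So a limit of linear subspaces which are not transversal to the strata is not transversal.
\item[(T2)] If a family of maps is transversal as a map of the total space, then almost every member is transversal.
\item[(T3)] Transversal maps pull back Whitney stratifications to Whitney stratifications. Over a compact part of a stratum, the sufficiently small spheres in the fibres of a tubular neighbourhood are transversal.
\end{enumerate}
By a \defn{cubulation} of a compact smooth manifold we mean the standard cubical subdivision of a smooth triangulation with ordered vertices. There are arbitrarily fine cubulations. By (T2) any one can be moved slightly so that a given transversal map is transversal on each cube.

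\subsection{Constructible sheaves}

Sheaves take values in the $\infty$-category $\spaces$. Our topological spaces are locally compact, metrisable and finite-dimensional, so equivalences of sheaves are detected on stalks. A sheaf is the same as a presheaf on compact subsets which takes $\emptyset$ to a point, takes binary unions to fibre products, and whose value on $K$ is the colimit of its values on compact neighbourhoods of $K$ \cite[7.3.4.9]{HTT}. Proper base change holds \cite[7.3.1.18]{HTT}. In particular, pulling back along a map of compact spaces with contractible fibres does not change global sections.

Let $\Cons(M)$ be the $\infty$-category of sheaves which are locally constant on each stratum. By \cite[A.9.3]{HA}
$$
\Cons(M)\simeq\Fun(\Exit(M),\spaces),
$$
where $\Exit(M)$ is the exit-path $\infty$-category. Its maximal subgroupoid is the disjoint union of the strata, and all its endomorphisms are invertible. Since stratifications are locally trivial, pushforward from a locally closed union of strata preserves constructibility.

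\begin{lemma}\label{isotopy}
A sheaf $\sh F$ on $M$ is constructible if, and only if, for each transversal homotopy $H:I^n\times I\to M$ the restrictions from $\Gamma(I^n\times I,H^*\sh F)$ to the two ends are equivalences.
\end{lemma}
\begin{proof}
By Thom's first isotopy lemma the stratification induced by $H$ is a product over $I$. If $\sh F$ is constructible then $H^*\sh F$ is constant along the lines of this product, and so is pulled back from either end.

Conversely, assume the condition. Let $f:P\times I\to M$ be a transversal homotopy of a compact manifold $P$. Near any given time one cubulation of $P$ is transversal for all the $f_t$. Hence the pushforward of $f^*\sh F$ to $I$ is locally constant.

Choose coordinates in which a stratum $T$ is $\R^j\times0\subset\R^j\times\R^k$, and a small cube $Q\subset\R^j$. By (T1) and (T3) the discs $q\times D^k(\rho)$ are transversal for $q\in Q$ and all small $\rho$. Varying the radius of their boundary spheres shows that $\Gamma(q\times D^k(\rho),\sh F)$ does not change as $\rho$ decreases, and so is the stalk at $q$. Thus $\sh F|_Q$ is the pushforward of $\sh F|_{Q\times D^k(\rho)}$. Varying $q$ shows that it is constant along every coordinate segment, and therefore constant.
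\end{proof}

\section{The fundamental category}\label{category}

\subsection{Representations in spans}

Cubical sets are presheaves on the category $\square$ of cubes $I^n$ with face inclusions and coordinate projections. Their geometric product is written $\otimes$. A \defn{marking} is a set of cubes of positive dimension which contains the degenerate ones. The two \defn{hemispheres} $\partial^\pm\cu n$ are the unions of the facets $x_i=\epsilon$ for which $i+\epsilon$ is even and odd respectively. They are the source and target of the cube.

Let $S$ be a cubical set and $Z$ a presheaf of spaces on the category $\square/S$ of its cubes. For a cubical set $A$ over $S$ let $Z(A)$ be the limit of $Z$ over the cubes of $A$. A map over $S$ is a \defn{$Z$-equivalence} if $Z$ inverts it. Since $Z$ takes pushouts along monomorphisms and filtered unions to limits, $Z$-equivalences can be glued and passed to filtered unions. A cube of $S$ is \defn{$Z$-thin} if the inclusions of both hemispheres are $Z$-equivalences.

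\begin{definition}
A \defn{representation} of a marked cubical set $S$ is a presheaf $Z$ on $\square/S$ which inverts projections and for which each marked cube is $Z$-thin. Representations form a full subcategory $\Rep(S)$ of the presheaves.
\end{definition}

Thus a vertex is sent to a space, an edge to a span, and a square to a span between the two composite spans around its boundary. Marked cubes are sent to spans whose legs are equivalences.

For subcomplexes $R_0\subset\cu a\otimes\cu b$ and $K\subset\cu c$ let $R_0[K]\subset\cu{a+c+b}$ be their product, with the coordinates of $K$ placed in the middle.

\begin{lemma}\label{tensor}
Let $R=\cu a\otimes\cu b$ and $c\geq1$. Suppose given $R[\cu c]\to S$ such that $x[\cu c]$ is $Z$-thin for each proper face $x$ of $R$. Then $R[\cu c]$ is $Z$-thin if, and only if, both maps $R[\partial^\pm\cu c]\to R[\cu c]$ are $Z$-equivalences. In that case
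$$
R_0[\cu c]\cup R_1[\partial^\pm\cu c]\to R_1[\cu c]
$$
is a $Z$-equivalence for all subcomplexes $R_0\subset R_1\subset R$.
\end{lemma}
\begin{proof}
By induction on $a+b$ and gluing, $R_0[\partial^\pm\cu c]\to R_0[\cu c]$ is a $Z$-equivalence for every $R_0\subset\partial R$. The hemispheres of $R[\cu c]$ have the form $R[\partial^\pm\cu c]\cup R_0[\cu c]$, one for each sign. So they are $Z$-equivalent to $R[\partial^\pm\cu c]$, which proves the first claim. The second follows by the same gluing.
\end{proof}

Taking $c=1$ shows that degenerate cubes are $Z$-thin whenever $Z$ inverts projections.

\subsection{Comical sets}

We recall the model of higher categories introduced in \cite{CKM}, in the form given in \cite{DKM,Do}. Write faces of $\cu n$ as words in $0,1,*$. In the \defn{$(i,\epsilon)$-comical cube} a non-degenerate face is marked when its $i$th letter is $*$ and, reading outwards from there in either direction, the first letter other than $1-\epsilon$, if any, is $*$. Let $F$ be the facet $x_i=\epsilon$, and let the \defn{open box} $\sqcap$ be the union of the other facets. A \defn{saturated comical set} is a marked cubical set with the extension property for the following maps.
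\begin{enumerate}
\item[(C1)] The inclusion of the open box in a comical cube.
\item[(C2)] For $n\geq2$, the map which marks $F$ in a comical cube whose other facets have been marked.
\item[(C3)] The pushout-products, on both sides, of boundary inclusions $\partial\cu a\to\cu a$ with the maps $L\to L'$. Here $L$ consists of two marked squares with a common edge, exhibiting a left and a right inverse of that edge up to marked edges, and $L'$ is obtained by marking the three remaining edges.
\end{enumerate}
These are the fibrant objects of a monoidal model structure, in which the cofibrations are the monomorphisms and (C1)--(C3) are trivial cofibrations. It is Quillen equivalent to the model structure for saturated complicial sets \cite{DKM,Do}, and so presents the $(\infty,\infty)$-categories \cite{Lo}.

\begin{lemma}\label{comical}
Suppose given a cube $\cu n\to S$ in which all proper marked faces of the $(i,\epsilon)$-comical cube are $Z$-thin.
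\begin{enumerate}
\item The cube is $Z$-thin if, and only if, $F\to\cu n$ and $\sqcap\to\cu n$ are $Z$-equivalences.
\item If $n\geq2$, and the cube and all its facets other than $F$ are $Z$-thin, then $F$ is $Z$-thin.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry take $\epsilon=1$. Name the other coordinates $l_1,l_2,\ldots$ and $r_1,r_2,\ldots$, going outwards from $x_i$ to the left and right. For $A\subset F$ write $A\times I$ for the product with the $x_i$ direction. The \defn{completion} of a face of $F$ is obtained by changing the first non-zero letter on each side to $*$. The marked faces are the $w\times I$ with $w$ equal to its completion. The \defn{core} of such a face consists of $x_i$ and the first star, if any, on each side.

We claim that $A\times1\to A\times I$ is a $Z$-equivalence for each proper subcomplex $A\subset F$ which is closed under completion. Attach the marked faces $w\times I$ in decreasing order of the total distance from $x_i$ to the first stars, and in increasing order of dimension when this is equal. (A missing star counts as lying one step beyond the end.) The faces of $w\times I$ already present are exactly those in which $x_i=1$, or a first star is set to $0$, or a star outside the core is fixed. The first two conditions describe a hemisphere of the core. So Lemma \ref{tensor} applies at each step, proving the claim.

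Let $H$ be the hemisphere containing $F$, and $H'$ the other. Then $H=F\cup(A\times I)$ where
$$
A=\{l_1=0\}\cup\{l_2=1\}\cup\cdots\cup\{r_1=0\}\cup\{r_2=1\}\cup\cdots.
$$
This is closed under completion, so $F\to H$ is a $Z$-equivalence. Next let $K$ be the union of the facets $x_i=0$, $l_1=1$ and $r_1=1$, and let $K'$ be its union with all facets in directions other than $x_i$, $l_1$ and $r_1$. By Lemma \ref{tensor} both $K\to H'$ and $K\to K'$ are $Z$-equivalences. We obtain $\sqcap$ from $K'$ by attaching in turn those of the faces $\{l_1=r_1=0\}$, $\{l_1=0\}$ and $\{r_1=0\}$ which exist. Each is a smaller comical cube, is $Z$-thin, and is attached along its open box. By induction $H'\to\sqcap$ is a $Z$-equivalence, and (1) follows.

For (2) consider the hemisphere
$$
G=\{l_1=0\}\cup\{l_2=1\}\cup\cdots\cup\{r_1=1\}\cup\{r_2=0\}\cup\cdots
$$
of $F$. The union $A$ of these facets other than $\{r_1=1\}$ is closed under completion. The facet $r_1=1$ of $\cu n$, if there is one, meets $(G\times1)\cup(A\times I)$ in one of its hemispheres. So $G\times1\to G\times I$ is a $Z$-equivalence.

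Let $H_j$ and $H'_j$ be the facets of $H$ and $H'$ in direction $j$, and put $Y_j=\bigcup_{k<j}H_k\cup\bigcup_{k>j}H'_k$. Then $Y_j$ meets each of $H_j$ and $H'_j$ in a hemisphere, and
$$
G\times I=Y_i\subset Y_i\cup H'_i\supset Y_{i-1}\subset Y_{i-1}\cup H'_{i-1}\supset\cdots\subset Y_1\cup H'_1=H'.
$$
Each inclusion attaches a facet other than $F$ along a hemisphere. Hence $G\to\cu n$ is a $Z$-equivalence, and by (1) so is $G\to F$. Reversing the order of the coordinates deals with the other hemisphere.
\end{proof}

\begin{lemma}\label{rezk}
If the marked cubes in the source of a map \textup{(C3)} are $Z$-thin, then so are those in its target.
\end{lemma}
\begin{proof}
Put $Z'(A)=Z(\cu a\otimes A\otimes\cu b)$. By Lemma \ref{tensor} the marked cubes of $L$ are $Z'$-thin. So the span assigned by $Z'$ to the common edge has a left and a right inverse, given up to invertible spans by the other two unmarked edges. All three spans are therefore invertible, which means that their legs are equivalences \cite[\S8]{Ha}. Now apply Lemma \ref{tensor} again.
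\end{proof}

\begin{proposition}\label{invariance}
A weak equivalence of marked cubical sets induces an equivalence between their $\infty$-categories of representations.
\end{proposition}
\begin{proof}
The maps (C2) and (C3) do not change $\Rep$, by Lemmas \ref{comical} and \ref{rezk}. On a subcomplex of a cube, a presheaf inverting projections is the same as a presheaf on the poset of faces. By Lemma \ref{comical}, extending a representation of $\sqcap$ over the comical cube amounts to choosing a factorisation
$$
Z(\cu n)\xrightarrow{\simeq}Z(\sqcap)\xrightarrow{\simeq}Z(F)\to Z(\partial F)
$$
of the restriction map. Hence (C1) also induces an equivalence. By descent for presheaves, $\Rep$ takes pushouts along monomorphisms and transfinite unions to limits. So it inverts the fibrant replacement given by the small object argument.

By Ken Brown's lemma it remains to treat a trivial fibration $p:E\to S$. Choose a section $s$ and a homotopy $E\otimes\cu1\to E$ over $S$ from the identity to $sp$. The image of each $\sigma\otimes\cu1$ is marked, since it lies over a degenerate cube. By Lemma \ref{tensor} the natural maps $Z(\sigma)\leftarrow Z(\sigma\otimes\cu1)\to Z(sp\sigma)$ are equivalences for $Z\in\Rep(E)$. Thus $s^*$ is inverse to $p^*$.
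\end{proof}

\subsection{Transversal cubes}

The transversal maps $I^n\to M$ form a cubical set $S(M)$. They are the cube-shaped morphisms in the untruncated form of the transversal homotopy category of \cite{SW}, with maps in place of germs. A sheaf $\sh F$ on $M$ gives a presheaf
$$
\Gamma_{\sh F}(\sigma)=\Gamma(I^n,\sigma^*\sh F)
$$
on $\square/S(M)$, which inverts projections. Its value on a finite cubical set is the space of sections over the geometric realisation.

\begin{definition}
A transversal cube is an \defn{$h$-cobordism} if it is $\Gamma_{\sh F}$-thin for every constructible $\sh F$. It is \defn{elementary} if either
\begin{enumerate}
\item it is a transversal homotopy in one of its coordinates, or
\item it depends on two adjacent coordinates $u,v$ only through the function $c(u,v)=u(a+(1-a)v)$, for some $0<a<1$.
\end{enumerate}
A marking of $S(M)$ is \defn{admissible} if it contains the elementary cubes and consists of $h$-cobordisms. We write $\Psi(M)$ for $S(M)$ marked by all the $h$-cobordisms.
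\end{definition}

The elementary cubes express isotopy and concatenation, and their definition makes no mention of sheaves. They are $h$-cobordisms, by Lemma \ref{tensor} and induction on the dimension. For the first kind use Lemma \ref{isotopy}. For the second note that $c:I^2\to I$ and its restrictions to the two hemispheres have contractible fibres. Theorems \ref{monodromy} and \ref{main} hold for every admissible marking, so it does not matter for them which one is preferred.

\begin{theorem}\label{fibrant}
$\Psi(M)$ is a saturated comical set.
\end{theorem}
\begin{proof}
Lemmas \ref{comical} and \ref{rezk} give (C2) and (C3). For (C1) it suffices, by Lemma \ref{comical}, to fill each transversal open box so that $\sqcap\to\cu n$ and $F\to\cu n$ are $\Gamma_{\sh F}$-equivalences for all constructible $\sh F$. This statement is unaffected by symmetries of the cube, and is clear for $n=1$. So let $n\geq2$, use coordinates $(x,t)\in I^{n-1}\times I$, and let $F$ be the facet $t=1$.

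Extend the given map on $\sqcap$ to a smooth map $g$ on a neighbourhood. For $\delta>0$ put
$$
\theta(x)=\frac{\delta}{\delta+\prod_jx_j(1-x_j)},\qquad\rho(x,t)=(x,t\,\theta(x)).
$$
Then $\rho$ is an embedding which fixes $\sqcap$. For small $\alpha>0$ choose a smooth $\lambda:I\to I$, with $0\leq\lambda'\leq4$, which is $0$ on $[0,\alpha]$, is $1$ on $[1-\alpha,1]$, increases strictly in between, and is the identity on $[2\alpha,1-2\alpha]$. Let $\Lambda_s$ apply $(1-s)\id+s\lambda$ to every coordinate. Take $\delta$ so small that $\theta<\alpha$ on $[\alpha,1-\alpha]^{n-1}$. Then $\pi=\Lambda_1\rho$ maps $I^n$ to $\sqcap$.

We claim that $g_s=g\Lambda_s\rho$ is a transversal homotopy when $\alpha$ is small. If not, take points $z_k$ at which transversality fails, on a fixed open face, with $\alpha\to0$. We may assume that $\rho(z_k)$ converges to a point in an open face $\psi$ of $\sqcap$. Each coordinate vector of $\psi$ is a limit of tangent vectors at $\rho(z_k)$ to the image of our face. This is clear except for the face $F$, whose image has conormal
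$$
\frac{dt}{t(1-t)}+\sum_j\frac{1-2x_j}{x_j(1-x_j)}\,dx_j.
$$
Here the coefficients of the coordinates of $\psi$ remain bounded whilst some other coefficient tends to infinity, so it holds in this case too. The maps $\Lambda_s$ have bounded derivatives, tend to the identity, and are eventually the identity in the coordinates of $\psi$. Since $g|_\psi$ is transversal this contradicts (T1).

The filler is $g_0$. By Lemma \ref{isotopy} we may check the required equivalences for $g_1=g\pi$ instead. It suffices to show that $\pi$ and its restrictions to $\sqcap$ and $F$ have contractible fibres. The fibre of $\Lambda_1$ over a point of $\sqcap$ is a box $Q$, and we must intersect it with $\rho(I^n)$, $\sqcap$ and $\rho(F)$. If no $x_j$ varies on $Q$ we obtain an interval and two points. Otherwise use $u_j=x_j(1-x_j)$ as coordinates for those which vary. The first two intersections contract onto an interval by scaling $u$ to $0$. The third is homeomorphic to the subset of a cube $[0,b]^m$ defined by one of the conditions
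$$
\textstyle\prod u_j\geq a,\qquad\prod u_j=a,\qquad\prod u_j\leq a,
$$
where $0<a<b^m$. These are respectively convex, a simplex in logarithmic coordinates, and star-shaped.
\end{proof}

\section{The Monodromy Theorem}

\begin{theorem}\label{monodromy}
For any admissible marking of $S(M)$, the functor $\sh F\mapsto\Gamma_{\sh F}$ is an equivalence $\Cons(M)\simeq\Rep(S(M))$.
\end{theorem}

Fix a representation $Z$. All the constructions in this section are natural in $Z$.

\subsection{Grids}

Let $W$ be an open subset of a product of copies of $I$ and $\R$, and let $f:W\to M$ be smooth. A \defn{grid} $D$ consists of a countable dense subset $D_j$ of each factor, containing $0$ and $1$ if that factor is $I$. A \defn{grid plane} is obtained by fixing some coordinates at values in the $D_j$. The grid is \defn{good} for $f$ if $f$ is transversal on the intersection of $W$ with each grid plane. A \defn{box} is a product of compact intervals, some of which may be points. It is a \defn{grid box} if the endpoints lie in the $D_j$. By (T2):
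\begin{enumerate}
\item[(G)] Suppose given countably many coordinate planes on which $f$ is transversal. For almost every $(a_j)$, it remains transversal on all planes obtained from these by fixing further coordinates $x_j$ at values in $a_j+\Q$.
\end{enumerate}
So if $f$ is transversal then good grids exist. Moreover, given finitely many good grids $D$, there is a good grid $D'$ for which each $D\cup D'$ is good. The inclusions $D\subset D\cup D'\supset D'$ show that the poset of good grids is contractible.

Restriction to a sub-box is not a cubical operator, so we need cubes which record subdivisions. We use a smooth version of those in \cite{KLW}. For $d_0<\cdots<d_m$ define $q(d_0,\ldots,d_m):I^m\to\R$ by $q(d_0)=d_0$ and
$$
q(d_0,\ldots,d_m)(x_1,\ldots,x_m)=(1-x_1)d_0+x_1\,q(d_1,\ldots,d_m)(x_2,\ldots,x_m).
$$
The facet $x_i=1$ is obtained by omitting $d_{i-1}$. The facet $x_i=0$ is $q(d_0,\ldots,d_{i-1})$, constant in the later coordinates. On each open face the map is either constant or a submersion.

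Fix a good grid. Let $C_j$ be the cubical set generated by these cubes with all $d_i\in D_j$. For a finite union $K\subset W$ of grid boxes, let $C(K)\subset\bigotimes_jC_j$ consist of the cubes with image in $K$. Each open face of such a cube is mapped submersively to a grid plane. So composition with $f$ gives a map $C(K)\to S(M)$.

\begin{lemma}\label{grid}
The following are $Z$-equivalences:
\begin{enumerate}
\item the inclusion in $C(B)$ of the affine cube parametrising a grid box $B$;
\item the inclusion $C(K)\cup C(K')\to C(K\cup K')$;
\item the inclusion $C(B_1)\to C(B_2)$, for grid boxes $B_1\subset B_2$ such that $f$ is transversal on every box between them.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m\geq2$ the cube $q(d_0,\ldots,d_m)$ depends on its last two coordinates only through a function $c(u,v)$. So its products with other cubes are elementary. Fix an interval in one direction and subcomplexes $X$, $Y$ in the other directions, with product lying over $W$. By Lemma \ref{tensor}, $Z'(A)=Z(X\otimes A\otimes Y)$ is a representation of the part of $C_j$ in that interval, with all cubes of dimension at least $2$ marked.

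Let $C_G$ be the subcomplex with vertices in $G=\{d_0<\cdots<d_m\}$. Subcomplexes of the simplex $\Delta^m$ determine subcomplexes of $C_G$, compatibly with unions and intersections. For $2\leq i\leq m$ the cube $q(d_0,\ldots,d_m)$ is $(i,1)$-comical, because the one edge which must be marked lies in $x_1=0$ and so is degenerate. Filling its open box produces $C_G$ from the subcomplex given by the inner horn $\Lambda^m_{i-1}$. By Lemma \ref{comical} these inner horn inclusions are $Z'$-equivalences. Hence so is the inclusion of the path $d_0\to d_1\to\cdots\to d_m$.

For $m=2$ the inclusion of the long edge $q(d_0,d_m)$ is a pushout of the inclusion of a hemisphere, so is a $Z'$-equivalence. For larger $m$, triangulate the polygon with vertices $G$. Both the path and the long edge include into the resulting subcomplex by $Z'$-equivalences. Hence the long edge includes into $C_G$ by one.

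Apply this in one direction at a time and pass to the union over $G$ to obtain (1). For (2) choose a finite subgrid $G$ in which $K$ and $K'$ are unions of cells. Let $K_G$ be the cubical complex formed by the cells in $K$, and $C_G(K)\subset C(K)$ the part with vertices in $G$. The inclusion $K_G\to C_G(K)$ is a $Z$-equivalence when $K$ is a box, and so in general by gluing over the $G$-boxes in $K$. Since $(K\cup K')_G=K_G\cup K'_G$, passing to the union over $G$ gives (2).

For (3) move one endpoint at a time. Each step adds a slab whose affine cube is a transversal homotopy, so the claim follows from Lemma \ref{tensor}, (1) and (2).
\end{proof}

\subsection{The sheaf attached to a representation}

For compact $K\subset W$ define
$$
Z_f(K)=\colim_{K'}Z(C(K')),
$$
where $K'$ runs over the neighbourhoods of $K$ in $W$ which are finite unions of grid boxes. By Lemma \ref{grid}(2) this is a sheaf on $W$. For a grid box $B$, (T1) and parts (3) and (1) of the lemma show that
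\begin{equation}\label{boxvalue}
Z_f(B)\simeq Z(C(B))\simeq Z(f|_B).
\end{equation}

Suppose $\beta$ forgets some coordinates, inserts some grid values as constant coordinates, and takes a good grid for $f\beta$ into the grid for $f$. Then $\beta$ maps the corresponding pro-systems $C(K')$ to one another over $S(M)$. This is strictly compatible with composition, so it gives coherently functorial maps of sheaves
\begin{equation}\label{basechange}
\beta^*Z_f\to Z_{f\beta}.
\end{equation}
These are equivalences on grid boxes, by \eqref{boxvalue} and because $Z$ inverts projections. They are therefore equivalences.

In particular, enlarging the grid does not change $Z_f$. Since the good grids for $r:U\to M$ form a contractible poset, we obtain a sheaf $Z_r$ on $U$ independent of the grid. We set $\sh F_Z=Z_r|_M$.

\subsection{Proof of Theorem \ref{monodromy}}

If $Z=\Gamma_{\sh F}$ then restriction of sections gives a natural map $r^*\sh F\to Z_r$. It is an equivalence on grid boxes by \eqref{boxvalue}, so $\sh F_Z\simeq\sh F$. We will construct, for any $Z$, a natural equivalence $Z\simeq\Gamma_{\sh F_Z}$. It then follows from Lemmas \ref{tensor} and \ref{isotopy} that $\sh F_Z$ is constructible, and the theorem is proved.

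For a transversal cube $\sigma:I^n\to M$ define
$$
\hat\sigma(x,t,y)=r\big(y+t\sigma(x)\big)
$$
on a neighbourhood in $I^n\times I\times\R^\ell$ of the compact set
$$
K_\sigma=\{(x,t,(1-t)\sigma(x))\}.
$$
Let $K^0_\sigma$ and $K^1_\sigma$ be the parts where $t=0$ and $t=1$. The first is the graph of $\sigma$ and the second is the box $I^n\times1\times0$.

Call a grid \defn{suitable} for $\sigma$ if it is good for $\hat\sigma$ near $K_\sigma$, and its $y$-part is good for $r$ and contains $0$ in each coordinate. To see that such grids exist, consider the finitely many planes obtained by setting some of the $x_j$ and $t$ equal to $0$ or $1$, and some of the $y_j$ equal to $0$. If no $y_j$ is fixed then $\hat\sigma$ is a submersion on the plane. Otherwise the plane misses $K_\sigma-K^1_\sigma$, because $\sigma$ has positive coordinates, and $\hat\sigma$ is transversal on it along $K^1_\sigma$ because $\sigma$ is transversal. By (T1) it is transversal on all these planes near $K_\sigma$. The planes $y_j=0$ miss $U$. Now apply (G).

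For a suitable grid we have a diagram
\begin{equation}\label{zigzag}
Z(\sigma)\leftarrow Z_{\hat\sigma}(K^1_\sigma)\leftarrow Z_{\hat\sigma}(K_\sigma)\to Z_{\hat\sigma}(K^0_\sigma)\simeq\Gamma(I^n,\sigma^*\sh F_Z).
\end{equation}
The first map is an equivalence by \eqref{boxvalue}. The last equivalence comes from \eqref{basechange} and the equation $\hat\sigma(x,0,y)=r(y)$.

\begin{lemma}
The two middle maps in \eqref{zigzag} are equivalences.
\end{lemma}
\begin{proof}
Fix $x\in I^n$, put $p=\sigma(x)$, and let $\gamma$ be the segment of $K_\sigma$ over $x$. By proper base change it suffices to show that $Z_{\hat\sigma}(\gamma)$ maps by equivalences to the stalks at the ends of $\gamma$.

Choose a small box $B\subset U$, with $p$ in its interior, on which $r$ is transversal. Choose $\eta>0$ so that $r$ is transversal on every box whose endpoints are within $3\eta$ of those of $B$, and so that $p$ is further than $3\eta$ from $\partial B$. Choose grid values $0=t_0<\cdots<t_m=1$ and a grid box neighbourhood $Q$ of $x$ such that
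$$
|t\sigma(x')-t_jp|<\eta\quad\text{for }x'\in Q\text{ and }t\in[t_{j-1},t_j].
$$
Finally choose grid boxes $B_j$ within $\eta$ of $B-t_jp$, and put $\Sigma_j=Q\times[t_{j-1},t_j]\times B_j$.

Consider a box contained in $\Sigma_j$ whose $y$-factor is within $2\eta$ of $B-t_jp$. On each of its slices with $x'$ and $t$ fixed, $\hat\sigma$ is the restriction of $r$ to a box within $3\eta$ of $B$. So $\hat\sigma$ is transversal on it. By Lemma \ref{grid}(3), sections over $\Sigma_j$ restrict by equivalences to its two ends, and also to its intersections with $\Sigma_{j\pm1}$. Hence sections over the staircase $\Sigma=\bigcup_j\Sigma_j$ restrict by equivalences to its ends at $t=0$ and $t=1$. As $B$ and $Q$ shrink, the staircases form a basis of neighbourhoods of $\gamma$. Passing to the colimit proves the lemma.
\end{proof}

It remains to remove the choice of grid. Let $\mathcal J$ be the category of pairs consisting of a transversal cube and a suitable grid. A morphism is a map $\beta$ in $\square/S(M)$ such that $\beta\times\id\times\id$ takes one grid into the other. The diagram \eqref{zigzag} is functorial on $\mathcal J$. So $Z$ and $\Gamma_{\sh F_Z}$ become equivalent when pulled back along $\mathcal J\to\square/S(M)$.

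Hinich's Key Lemma \cite[1.3.6]{Hi} states that a functor of ordinary categories is an $\infty$-localisation if, for each finite chain of morphisms in the target, the category of lifts of that chain has contractible nerve. Consider such a chain in $\square/S(M)$. Each morphism either forgets a coordinate or matches it with one of the next cube, and distinct coordinates of a cube are never matched with the same one. So the coordinates fall into threads, each meeting a given cube at most once. Assign an independent generic set $a+\Q$ to each thread, to $t$ and to each $y_j$, and adjoin the required values $0$ and $1$. By (G) this gives a lift, and it can be chosen so that its union with each of finitely many given lifts is again a lift. The poset of lifts is therefore contractible. Hence pullback of presheaves to $\mathcal J$ is fully faithful, and $Z\simeq\Gamma_{\sh F_Z}$ naturally in $Z$. \qed

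\begin{remark}
One can define representations with values in any presentable $\infty$-category $\mathcal C$ by the same conditions. They are the limit-preserving functors $\mathcal C^{\rm op}\to\Rep(S(M))$, so by the theorem they form the $\infty$-category $\Fun(\Exit(M),\mathcal C)$. For example, representations in chain complexes give the constructible derived category.
\end{remark}

\section{What the fundamental category detects}\label{detects}

Strata $T<T_1$ are \defn{consecutive} if no stratum lies between them. Their \defn{link} is the intersection of $T_1$ with a small normal sphere to $T$. It is a closed manifold of dimension $\dim T_1-\dim T-1$.

\begin{theorem}\label{main}
Suppose that $\Psi(M)$ and $\Psi(N)$ are equivalent $(\infty,\infty)$-categories or, more generally, that $S(M)$ and $S(N)$ are weakly equivalent for some admissible markings. Then there is an equivalence $\varphi:\Exit(M)\to\Exit(N)$. It induces an isomorphism $T\mapsto T'$ of the posets of strata and homotopy equivalences $\varphi:T\to T'$, with the following properties.
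\begin{enumerate}
\item The strata $T$ and $T'$ have the same codimension.
\item Their normal bundles $\nu$ and $\varphi^*\nu'$ are stably isomorphic as topological bundles over every finite complex mapping to $T$. In particular they have the same rational Pontrjagin classes.
\item If $T<T_1$ are consecutive and their link has dimension at least $5$, then it is topologically $h$-cobordant to the link of $T'<T_1'$. In particular the open cones on the two links are homeomorphic.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Exit paths}

Represent the equivalence by a map from $S(M)$ to a fibrant replacement of $S(N)$. By Theorem \ref{fibrant} the identity of $S(N)$ extends to a map from this replacement to $\Psi(N)$. The composite is a cubical map $\Phi:S(M)\to S(N)$. By Proposition \ref{invariance} and Theorem \ref{monodromy} it induces an equivalence $\Cons(N)\to\Cons(M)$.

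Exit-path categories are idempotent complete, as their endomorphisms are invertible. So this equivalence is $\varphi^*$ for an equivalence $\varphi:\Exit(M)\to\Exit(N)$, by \cite[5.1.6.8]{HTT}. The statements about strata follow by passing to maximal subgroupoids and to the order on isomorphism classes.

Let $A$ be a finite cubical set over $S(M)$. It comes with a map $f:|A|\to M$, and applying $\Phi$ gives a second map $g:|A|\to N$. By construction
\begin{equation}\label{transfer}
\Gamma(|A|,f^*\varphi^*\sh G)\simeq\Gamma(|A|,g^*\sh G),
\end{equation}
naturally in $A$ and in $\sh G\in\Cons(N)$. Taking for $\sh G$ the sheaf represented by an open union of strata, we see that $f$ misses a closed union of strata exactly when $g$ misses the corresponding one.

Pushforward from a locally closed union of strata is right adjoint to restriction, and so commutes with $\varphi^*$. If $T$ has codimension $k$, the pushforward of a constant sheaf $Y$ from $M-\overline T$ has stalk ${\rm Map}(S^{k-1},Y)$ on $T$. This determines $k$, which proves (1).

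Write $T_*L$ for the pushforward of a local system $L$ on $T$, and regard $L$ as a space over $T$. If $f$ misses the frontier of $T$ then
\begin{equation}\label{preimage}
\Gamma(|A|,f^*T_*L)\simeq{\rm Map}_{/T}(f^{-1}T,L).
\end{equation}

\subsection{Tangles and normal bundles}

\begin{lemma}\label{tangle}
Let $P$ be a compact smooth manifold. Suppose $f:P\to M$ is transversal and misses the frontier of $T$, and that $f(\partial P)$ misses $T$. Choose a cubulation on which $f$ is transversal, and let $g:P\to N$ be obtained by applying $\Phi$. Put $X=f^{-1}T$ and $X'=g^{-1}T'$.
\begin{enumerate}
\item $X'$ is a closed topological manifold of the same dimension as $X$, and its stable tangent bundle satisfies $\tau_{X'}\oplus g^*\nu'\cong\tau_P|_{X'}$.
\item There is a homotopy equivalence $e:X'\to X$, homotopic in $P$ to the inclusion, with $\varphi fe\simeq g$ as maps to $T'$.
\item If $\dim X\geq5$ and the cubulation is fine enough then $e$ is homotopic to a homeomorphism.
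\end{enumerate}
\end{lemma}
\begin{proof}
The map $g$ misses the frontier of $T'$, and $g(\partial P)$ misses $T'$. Near a point of an open cube $\psi$, the manifold $P$ is the product of $\psi$ with a cone on a sphere. The map $g$ is differentiable and transversal in the $\psi$ directions, with derivative depending continuously on all variables. By the implicit function theorem with parameters, $X'$ is a topological manifold of the stated dimension.

Let $r'$ be a tubular projection onto $N\subset\R^{\ell'}$ and put $T''=r'^{-1}T'$. Let $\tilde X$ be the set of $(x,y)\in P\times\R^{\ell'}$ with $y$ in a small open ball and $g(x)+y\in T''$. The same argument shows that the projection from $\tilde X$ to the ball is a proper topological submersion. Such a map is a fibre bundle \cite[Essay II, \S1]{KS}, so $\tilde X\cong X'\times\R^{\ell'}$. On the other hand $(x,y)\mapsto(x,g(x)+y)$ identifies $\tilde X$ with an open subset of $P\times T''$. Since $\tau_{T''}\oplus r'^*\nu'$ is trivial, (1) follows.

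Consider the diagrams $c\mapsto X\cap c$ and $c\mapsto X'\cap c$ indexed by the poset of closed cubes. By \eqref{transfer}, \eqref{preimage} and the Yoneda lemma they are equivalent as diagrams of spaces over $T\simeq T'$. Both are cofibrant diagrams, because each term is a compact manifold with corners whose boundary is the union of the earlier terms. So the equivalence is realised by a homotopy equivalence of diagrams. Taking colimits gives $e$, together with an inverse and homotopies, all of which preserve each closed cube. Straight lines in the cubes join $e$ to the inclusion. This proves (2).

The theorem of Chapman and Ferry \cite{CF} states that for each closed manifold $X$ of dimension at least $5$, with a metric, there is $\eta>0$ as follows. Any homotopy equivalence from a closed topological manifold of the same dimension to $X$, whose homotopies have tracks of diameter less than $\eta$ when measured in $X$, is homotopic to a homeomorphism. The number $\eta$ depends only on $X$, and $X$ does not depend on the cubulation. This proves (3).
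\end{proof}

We now prove part (2) of the theorem. Any finite complex is a retract of a closed smooth manifold of dimension at least $5$, namely the double of a Euclidean regular neighbourhood. So it suffices to consider a smooth map $u:X\to T$ from such a manifold. Let $P$ be the disc bundle of $u^*\nu$, and let $f$ map it fibrewise into a thin tubular neighbourhood of $T$. By (T1) and (T3) this is transversal, and $f^{-1}T=X$.

Apply Lemma \ref{tangle} with a fine cubulation. Since $e$ is homotopic to a homeomorphism, $\tau_{X'}\cong e^*\tau_X$. There are then stable isomorphisms of topological bundles
$$
e^*(\tau_X\oplus u^*\nu)\cong e^*(\tau_P|_X)\cong\tau_P|_{X'}\cong\tau_{X'}\oplus g^*\nu'\cong e^*(\tau_X\oplus u^*\varphi^*\nu').
$$
Hence $u^*\nu$ and $u^*\varphi^*\nu'$ are stably isomorphic. Rational Pontrjagin classes are invariants of stable topological bundles, by Novikov's theorem in the form given in \cite{KS}, and rational cohomology classes are detected on finite complexes. This proves (2).

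\subsection{Links}

Let $f:P\to M$ be the inclusion of a small normal disc to $T$ at $p$. The link is $K=\partial P\cap f^{-1}T_1$. Cubulate $P$ finely and transversally, and let $g:P\to N$ be obtained by applying $\Phi$. As $f$ meets only strata $\geq T$, the map $g$ meets only strata $\geq T'$. Lemma \ref{tangle} applied to $\partial P$ and $T_1$ shows that $K''=\partial P\cap g^{-1}T'_1$ is homeomorphic to $K$.

Applied to $P$ and $T$, the lemma shows that $g^{-1}T'$ is a single point $x$. By transversality $x$ is interior to a cube of top dimension, so $g$ is smooth near $x$. It embeds a small ball $B$ around $x$ as a normal disc to $T'$. Thus
$$
V=(P-{\rm int}\,B)\cap g^{-1}T'_1
$$
is a compact topological cobordism between $K''$ and the link $K'=\partial B\cap g^{-1}T_1'$ of $T'<T_1'$. We show that it is an $h$-cobordism.

Normal discs are cones. So the sections of a constructible sheaf over a normal disc form the stalk at its centre. For a sheaf pushed forward from the next stratum, they also agree with the sections over the boundary sphere. Let $\sh G=T'_{1*}L$. Then $\Gamma(B,g^*\sh G)\simeq\Gamma(\partial B,g^*\sh G)$, and so
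$$
\Gamma(P,g^*\sh G)\simeq\Gamma(P-{\rm int}\,B,g^*\sh G)\simeq{\rm Map}_{/T'_1}(V,L).
$$
Restriction from $P$ to $\partial P$ is an equivalence for $f^*\varphi^*\sh G$, and hence for $g^*\sh G$ by \eqref{transfer}. As $L$ is arbitrary, $K''\to V$ is a homotopy equivalence.

For every constructible $\sh G$, \eqref{transfer} identifies $\Gamma(P,g^*\sh G)$ with the stalk at $\varphi(p)$. Restriction to $B$ is then a natural map from the stalk at $\varphi(p)$ to the stalk at $g(x)$. By the Yoneda lemma it is given by a morphism of $\Exit(N)$ between two points of $T'$, so it is invertible. Taking $\sh G=T'_{1*}L$ again shows that $K'\to V$ is a homotopy equivalence.

Finally, topological $h$-cobordisms of dimension at least $6$ are invertible \cite{KS}. So there is an end-preserving homeomorphism $K\times\R\cong K'\times\R$, and the open cones are homeomorphic. This completes the proof of Theorem \ref{main}. \qed

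\begin{example}
Stratify the total space of a vector bundle by the zero section and its complement. The exit-path category depends only on the underlying spherical fibration. Oriented bundles of rank $6$ over $S^4$ are classified by $\pi_3SO(6)\cong\mathbb Z$ and distinguished by $p_1$, whilst there are only finitely many spherical fibrations of this rank. So there are infinitely many such stratified manifolds with equivalent exit-path categories and pairwise inequivalent fundamental categories $\Psi$.
\end{example}

\section{The Whitehead Theorem}\label{whitehead}

A smooth map $h:M\to N$ is a \defn{weakly stratified normal submersion} \cite{SW} if it maps each stratum into a stratum, surjectively on normal spaces. Composition with $h$ preserves transversality. It also preserves $h$-cobordisms, since $h^*$ preserves constructibility. So there is a functor $\Psi(h):\Psi(M)\to\Psi(N)$.

\begin{theorem}\label{wh}
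For a weakly stratified normal submersion $h$, the functor $\Psi(h)$ is an equivalence if, and only if, $\Exit(h)$ is an equivalence.
\end{theorem}
\begin{proof}
Under Theorem \ref{monodromy}, pullback of representations along $\Psi(h)$ is $h^*$. So if $\Psi(h)$ is an equivalence then $h^*$ is one, and hence so is $\Exit(h)$.

Conversely, suppose $\Exit(h)$ is an equivalence. Then $\Psi(h)$ reflects markings. The preimage of each stratum $T'$ is a single stratum $T$, and $T\to T'$ is a homotopy equivalence. Since $h$ is transversal to $T'$ it is an isomorphism on normal spaces. So a cube $\sigma$ is transversal exactly when $h\sigma$ is.

A map of fibrant objects is a weak equivalence if each lifting problem against a generating cofibration can be solved after a relative homotopy; see \cite{Bo}. Here the generating cofibrations are the boundary inclusions and the maps which mark a cube. So let $\tau:I^n\to N$ be a transversal cube with a lift $\sigma$ of its boundary. We must deform $\tau$, by a transversal homotopy relative to the boundary, to a cube of the form $h\sigma$.

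Extend $\sigma$ smoothly to a neighbourhood of $\partial I^n$. Let $\chi=1-\prod_jb(x_j)b(1-x_j)$, where $b$ vanishes near $0$ and is $1$ on $[\alpha,1]$. Interpolate linearly between $\tau$ and $h\sigma$ with weight $s\chi$, for $s\in I$, and project to $N$. Near a point of an open face of $\partial I^n$, and for small $\alpha$, the function $\chi$ is independent of the coordinates of that face. The maps $\tau$ and $h\sigma$ agree along the face. By (T1) and compactness the interpolation is a transversal homotopy for small $\alpha$. So we may assume that $\tau=h\sigma$ near the boundary.

Suppose inductively that $\tau=h\sigma$ near a compact set $A$, which contains neighbourhoods of $\partial I^n$ and of the preimages of all strata of dimension less than $d$. Let $Y$ be the preimage of the strata of dimension $d$. It is a manifold, and $Y-{\rm int}\,A$ is compact. Since $h$ is a homotopy equivalence on strata, $\tau|_Y$ is homotopic within these strata, relative to a neighbourhood of $Y\cap A$, to a map which lifts to $M$.

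Cover this homotopy by isomorphisms of normal bundles starting with $d\tau$. Use the last of them to extend the lift to a map $\sigma_1$ on a tubular neighbourhood of $Y$, agreeing with $\sigma$ near $A$. There is then a homotopy $k_t$ from $\tau$ to $h\sigma_1$ on this neighbourhood, which is stationary near $A$ and has the chosen restriction to $Y$ and the chosen normal derivatives. By (T1) and (T3) there is $\rho>0$ such that, over the compact part of $Y$ where it moves, each $k_t$ is transversal on the fibre discs of radius at most $\rho$ and on their boundary spheres.

Choose a function $\beta:[0,\rho]\to I$ which is $1$ near $0$ and $0$ near $\rho$. In tubular coordinates put
$$
\tau_t(y,v)=k_{t\beta(|v|)}(y,v),
$$
and put $\tau_t=\tau$ elsewhere. Near $Y$, and on each fibre sphere, $\tau_t$ agrees with some $k_s$. So this is a transversal homotopy. It is stationary near $A$ and, for small $\rho$, does not change the preimages of the strata of dimension at most $d$. Now $\tau_1$ lifts near $A\cup Y$, and we may enlarge $A$ and continue. After the step $d=\dim N$ the lift is defined on all of $I^n$.
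\end{proof}

\subsection{What remains}

Theorem \ref{wh} gives a complete criterion for a map to be an equivalence. For abstract equivalences Theorem \ref{main} gives necessary conditions only, and we do not claim that they are sufficient. Lurie's observation that $PL(n)$, and not merely $O(n)$, should act on fully dualisable objects \cite[Remark 2.4.30]{L} suggests that the exact answer is piecewise linear. We have also treated only the categories which come from stratified manifolds. A comparison between arbitrary Whitney categories and an algebraic theory is not proved here.

\end{document}
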